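# Massive T-duality of Maximal Gauged Supergravities

Claude

*Autonomous unpublished manuscript*

## Abstract

Bergshoeff, de Roo, Green, Papadopoulos and Townsend showed that the circle reduction of massive IIA supergravity is also a Scherk–Schwarz reduction of IIB supergravity. We determine how far this equivalence extends. We consider all generalised Scherk–Schwarz reductions of the massive theory to a maximal supergravity in $4\le D\le 8$ with no trombone gauging. We prove that each resulting theory also has a local IIB origin, with exactly one family of exceptions: the dyonic $ISO(p,7-p)$ gaugings in $D=4$. No isometry of the reduction ansatz is assumed. The main step is an identity, due to the Romans mass, which forces part of the isotropy algebra of the internal space to be nilpotent.

## 1. Introduction

The duality between type II 7-branes and 8-branes found in [1] rests on a statement about two reductions. Romans' massive IIA supergravity [2] on a circle gives a massive $D=9$ theory. The same theory follows from IIB supergravity if the axion is allowed to grow linearly along the dual circle, in the manner of Scherk and Schwarz [3]. The other $D=9$ gaugings and their ten-dimensional origins were found subsequently [4].

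Exceptional geometry has since provided a much larger class of reductions that preserve all the supersymmetry. These are the generalised Scherk–Schwarz reductions [5], which were extended to the massive theory in [6,7]. They include tori, group manifolds and the $S^6$ reduction to dyonic $ISO(7)$ supergravity [8]. The internal space is locally a coset space and need have no isometry that preserves the ansatz. The rules of [1] therefore do not apply to it in general.

Several partial results are known. Non-abelian T-duality relates certain $SU(2)$ reductions of IIB supergravity to reductions of the massive theory [9]. Malek and Samtleben dualised a class of $D=7$ truncations of the massless theory, and showed that others have no IIB origin [10]. In [6] the $S^6$ reduction was extended to hyperboloids and obstructions were found for lower-dimensional spheres. Inverso gave an algebraic criterion for a gauging to have an uplift [11], developed further in [12–14]. Distinct uplifts of a single gauging are said to be Poisson–Lie U-dual [15]. To our knowledge, it has not been determined which reductions of the massive theory have a IIB dual. We shall prove the following.

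*Let a maximal supergravity in $4\le D\le8$, with no trombone gauging, be a generalised Scherk–Schwarz reduction of IIA supergravity with Romans mass $m\neq0$. Then it is also a generalised Scherk–Schwarz reduction of IIB supergravity, unless $D=4$ and the gauging is dyonic $ISO(p,7-p)$. These exceptional theories have no such IIB origin.*

The exceptions are the gaugings of [16] whose massive IIA origin is given in [6,8]. Uplifts are understood locally, so we do not require either internal space to be compact.

Section 2 fixes notation and states the uplift criterion. Section 3 derives the restrictions that the Romans mass places on the isotropy algebra. In sections 4 and 5 we construct the IIB dual by dualising one and three directions respectively. Two $D=4$ cases remain, and they are settled in section 6. Section 7 contains some consequences, and the appendix proves an algebraic lemma.

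## 2. Reductions of massive IIA supergravity

Let $d=10-D$, so that $2\le d\le 6$, and let $\mathfrak e$ be the Lie algebra of $E_{d+1(d+1)}$. A generalised vector on the internal space is
$$
V=v+\lambda+\omega+\sigma+\tau\ \in\ T\oplus T^*\oplus\Lambda^{\rm even}T^*\oplus\Lambda^5T^*\oplus(T^*\otimes\Lambda^6T^*).
$$
We need only three components of the massive generalised Lie derivative $V''=L_VV'$ of [6]:
$$
\begin{aligned}
v''&={\cal L}_vv',\\
\lambda''&={\cal L}_v\lambda'-i_{v'}d\lambda,\\
\omega''&={\cal L}_v\omega'+d\lambda\wedge\omega'-(i_{v'}+\lambda'\wedge)(d\omega-m\lambda).
\end{aligned}\tag{2.1}
$$
The term $m\lambda$ is the Stueckelberg shift of the RR one-form.

A reduction is specified by an $E_{d+1(d+1)}\times\mathbb R^+$ frame whose constant linear combinations close under $L$. These combinations form a Leibniz algebra ${\cal E}$, with
$$
[V,V']=L_VV'=X_VV',\qquad X_{[V,V']}=[X_V,X_{V'}].\tag{2.2}
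$$
The map $X$ is the embedding tensor, and (2.2) says that it is invariant under the gauge algebra. The absence of a trombone gauging means that $X_V\in\mathfrak e$, so $X_V$ is traceless.

We fix a point $p$ and identify ${\cal E}$ with the fibre there. Components of $V$ are values at $p$, while derivatives refer to the corresponding section.

Let ${\cal I}$ be the ideal spanned by the brackets $[V,V]$. Then $X_S=0$ for $S\in{\cal I}$. By (2.1), the section $[V,V]$ has components
$$
v''=0,\qquad \lambda''=dn,\qquad \omega''=mn+d(i_v\omega+\lambda\wedge\omega),\qquad n=i_v\lambda .\tag{2.3}
$$

Let ${\cal V}_A\subset{\cal E}$ be the subspace $v=0$, and let ${\cal R}$ be the subspace $v=\lambda=0$. The stabiliser $\mathfrak p\subset\mathfrak e\oplus\mathbb R$ of ${\cal V}_A$ is parabolic. Its nilradical $\mathfrak n$ consists of the shifts of the form potentials.

An element of the Levi factor of $\mathfrak p$ is a triple $(r,w,w_0)$. Here $r\in\mathfrak{gl}(T)$ acts naturally on all tensors, and the two scalings act with weight $0$ on $v$, $w$ on $\lambda$ and $w_0$ on $\omega_0$. The trace of $r$ on ${\cal E}$ is a positive multiple of its trace on $T^*$, since $d\geq2$.

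Gauge transformations of the potentials change the frame without changing (2.2). Their value at $p$ can be any element of $\exp\mathfrak n$. We can therefore conjugate any fully reducible subalgebra of $\mathfrak p$ into the Levi factor [17].

Since the frame is group-valued, every $V\in{\cal E}$ satisfies $\partial_\mu V=W_\mu V$ with the same $W_\mu\in\mathfrak e\oplus\mathbb R$. The components of $W_\mu$ are:

- a Levi part $(r_\mu,w_\mu,w_{0\mu})$;
- a two-form $B_\mu$, odd forms $C_\mu$ and a six-form;
- a bivector $\beta_\mu$, odd polyvectors $\Gamma_\mu=\alpha_\mu+\gamma_\mu+\delta_\mu$ of degrees $1,3,5$, and a six-vector $\tilde\beta_\mu$.

Their action [6] is
$$
\begin{aligned}
\partial_\mu v&\sim r_\mu v+\beta_\mu\lrcorner\lambda+\Gamma_\mu\lrcorner\omega+\tilde\beta_\mu\lrcorner\sigma,\\
\partial_\mu\lambda&\sim (r_\mu+w_\mu)\lambda+i_vB_\mu+\Gamma_\mu\lrcorner\omega+\tilde\beta_\mu\lrcorner\tau,\\
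\partial_\mu\omega_2&\sim (r_\mu+w_\mu+w_{0\mu})\omega_2+\omega_0B_\mu+\beta_\mu\lrcorner\omega_4+(i_v+\lambda\wedge)C_\mu+\Gamma_\mu\lrcorner(\sigma+\tau).
\end{aligned}\tag{2.4}
$$
The symbol $\sim$ means that the terms outside the Levi part carry fixed non-zero coefficients, whose values will not matter. No term in $\partial_\mu\omega_0$ contains $\lambda$.

We use the following criterion, from [11] and in the form of eq. (1.4) of [13]; see also [12] for $D\geq5$. Recall that a *section* is a subspace of ${\cal E}^*$ that solves the section constraint. A gauging with no trombone has a local IIB uplift if there is a IIB section whose annihilator ${\cal V}\subset{\cal E}$ satisfies
$$
{\cal I}\subset{\cal V},\qquad[{\cal V},{\cal V}]\subset{\cal V},\qquad {\rm tr}_{{\cal E}/{\cal V}}X_V=0\quad\text{for all }V\in{\cal V}.\tag{2.5}
$$
The first condition is necessary for any uplift.

Our candidates for ${\cal V}$ are
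$$
{\cal V}(N)=N^\perp\oplus N\oplus{\cal R},\tag{2.6}
$$
where $N\subset T^*$ and $N^\perp\subset T$ is its annihilator. This space is obtained from ${\cal V}_A$ by T-duality reflections along $N^\perp$. It therefore corresponds to a IIB section whenever $N$ has odd codimension.

## 3. The isotropy algebra

For $V\in{\cal V}_A$, the operator ${\cal L}_v$ acts algebraically at $p$. Thus $X_V\in\mathfrak p$, with $w=w_0=0$. Let $A(V)$ be its action on $T^*$, and put $\kappa(V)=d\lambda$. Then
$$
A([V,V'])=[A(V),A(V')],\qquad{\rm tr}\,A(V)=0 .\tag{3.1}
$$
We call $\mathfrak h=A({\cal V}_A)$ the isotropy algebra.

Regard the index $\mu$ as a value in $T^*$. After absorbing constants, (2.4) gives, for $c\in T^*$,
$$
A(V)c=\beta(\lambda\wedge c)+\omega_0\,\alpha(c)+\gamma(\omega_2\wedge c)+\delta(\omega_4\wedge c)+\tilde\beta(\sigma\wedge c).\tag{3.2}
$$
Tracelessness implies that $\tilde\beta=0$, and that $\delta=0$ for $d\le5$. For $d=6$ a volume form identifies $\delta$ with a map $T\to T^*$, and tracelessness makes this a symmetric bilinear form.

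We write $a\cdot b={\rm ad}_ab=\beta(a\wedge b)$. We also write $\gamma(\omega_2)$ and $\delta(\omega_4)$ for the operators appearing in (3.2). Define
$$
Z_\delta={\rm Im}\,\delta,\qquad Y=Z_\delta+{\rm Im}\,\gamma,\qquad Z=Y+{\rm Im}\,\alpha .
$$

The kernel of $X_V\mapsto A(V)$ is nilpotent. A Levi factor $\mathfrak L$ of the algebra $X({\cal V}_A)$ is therefore isomorphic to a Levi factor of $\mathfrak h$. We choose the gauge so that $\mathfrak L\subset\mathfrak{gl}(T)$. The maps $\alpha,\beta,\gamma,\delta,\kappa$ are components of $X$, so they are $\mathfrak L$-equivariant.

Next we examine ${\cal I}$. When $dn$ is computed from (2.4), the terms in $r_\mu$ cancel and those in $B_\mu$ and $\beta_\mu$ vanish by antisymmetry. Hence $dn\equiv n\,w_\mu dx^\mu$ modulo $Z$.

Because $m\ne0$, (2.3) shows that $\omega_0$ does not vanish identically on ${\cal I}$. We can thus choose an $\mathfrak L$-invariant $S_0\in{\cal I}$ with $\omega_0(S_0)=m$. Put $s=\lambda(S_0)$. Then
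$$
m\lambda(S)\equiv\omega_0(S)\,s\quad{\rm mod}\ Z\qquad(S\in{\cal I}).\tag{3.3}
$$
The equation $A(S_0)=0$ reads
$$
m\alpha=-{\rm ad}_s-\gamma(\omega_2(S_0))-\delta(\omega_4(S_0)).\tag{3.4}
$$

Now apply (3.1), taking $V'$ to be in turn a pure four-form, two-form and zero-form. From (2.1) we obtain
$$
\begin{aligned}
{}[A(V),\delta(\omega_4)]&=\delta(A(V)\omega_4),\\
[A(V),\gamma(\omega_2)]&=\gamma(A(V)\omega_2)+\delta(\kappa(V)\wedge\omega_2),\\
[A(V),\alpha]&=\gamma(\kappa(V)).
\end{aligned}\tag{3.5}
$$
It follows that $\delta$, $Z_\delta$ and $Y$ are $\mathfrak h$-invariant. By antisymmetry, $\beta$ and $\gamma$ descend to
$$
\mathfrak a=T^*/Z_\delta .
$$

Take $V=a$ and $V'=b$ to be pure one-forms. The section $a$ has $d\omega_0=0$ at $p$. The bracket $[a,b]$ therefore has $\lambda=a\cdot b$, $\omega_0=0$ and $\omega_2=-m\,a\wedge b$. On $\mathfrak a$, equation (3.1) becomes
$$
J(a,b):=[{\rm ad}_a,{\rm ad}_b]-{\rm ad}_{a\cdot b}=-m\,\gamma(a\wedge b).\tag{3.6}
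$$
The Romans mass thus identifies $\gamma$ with the Jacobiator of $\beta$. The second line of (3.5) then gives
$$
[{\rm ad}_a,J(b,c)]=J(a\cdot b,c)+J(b,a\cdot c).\tag{3.7}
$$

By (3.4) and (3.6), the image of $\mathfrak h$ in $\mathfrak{gl}(\mathfrak a)$ is generated by the ${\rm ad}_a$. The image of $\mathfrak L$ is a Levi factor of it and consists of derivations of $\mathfrak a$. The lemma in the appendix now applies. It shows that the ideal $\mathfrak j$ spanned by the $\gamma(\omega_2)$ *acts nilpotently on* $\mathfrak a$.

Consequently
$$
\mathfrak l=T^*/Y=\mathfrak a/\mathfrak j\mathfrak a
$$
is a Lie algebra, and it is non-zero unless $\mathfrak a=0$. The algebra $\mathfrak h$ acts on it through inner derivations, with $\alpha=-{\rm ad}_s/m$.

Finally, $\gamma(a\wedge b\wedge c)$ lies in $\mathfrak j^2\mathfrak a$ as soon as one of its arguments lies in $\mathfrak j\mathfrak a$. Hence $\gamma$ induces an equivariant surjection
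$$
\Lambda^3\mathfrak l\longrightarrow\mathfrak j\mathfrak a/\mathfrak j^2\mathfrak a .\tag{3.8}
$$

## 4. Duality in one direction

We begin with a test for the first two conditions of (2.5). Let $H=dx^\mu\wedge B_\mu$, and suppose that:

(i) $Z+\mathbb Rs\subset N$ and $N\cdot N\subset N$;

(ii) $\kappa(c)$ vanishes on $N^\perp$ for every $c\in N$;

(iii) $H$ vanishes on $N^\perp$.

Then ${\cal I}\subset{\cal V}(N)$ by (3.3). To prove closure we may therefore take each bracket in either order.

First let $V\in{\cal V}(N)\cap{\cal V}_A$. By (i), $A(V)$ preserves $N$, and hence $N^\perp$. By (2.4), $\kappa(V)-\kappa(\lambda)$ lies in $Z\wedge T^*$, so $\kappa(V)$ vanishes on $N^\perp$. The one-form part of $[V,V']$ is $A(V)\lambda'-i_{v'}\kappa(V)$. It follows that $X_V$ preserves ${\cal V}(N)$.

Next let $u,u'\in N^\perp$. The vector part of $[u,u']$ is $f(u,u')=r_uu'-r_{u'}u$. For $c\in N$, (2.4) gives
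$$
c(f(u,u'))=-\kappa(c)(u,u')=0,\tag{4.1}
$$
so $f(u,u')\in N^\perp$. The one-form part of $[u,u']$, evaluated on $u''\in N^\perp$, is proportional to $H(u,u',u'')=0$. Thus ${\cal V}(N)$ is a subalgebra.

The space ${\cal E}/{\cal V}(N)$ is built from $T/N^\perp$ and $T^*/N$. Since $A(V)$ is traceless,
$$
{\rm tr}_{{\cal E}/{\cal V}(N)}X_V=2\,{\rm tr}_{T^*/N}A(V)\qquad(V\in{\cal V}(N)\cap{\cal V}_A).\tag{4.2}
$$

Suppose now that $\xi\in T$ is non-zero and annihilates ${\rm Im}\,\beta+Z$. Equivalently, $\xi$ is fixed by $\mathfrak h$. For $V'\in{\cal V}_A$, the bracket $[V',\xi]$ then has no vector part. Since ${\cal I}\subset{\cal V}_A$, the same is true of $[\xi,V']$, so $X_\xi\in\mathfrak p$. We claim that its Levi part satisfies
$$
r\xi=0,\qquad w=w_0=s(\xi).\tag{4.3}
$$

The first equation holds because $[\xi,\xi]\in{\cal I}$.

For $w$, consider $S=[\xi,V']+[V',\xi]$, which has $\omega_0(S)=m\lambda'(\xi)$. The one-form part of $[V',\xi]$ is $-i_\xi\kappa(V')$, which vanishes on $\xi$. By (3.3), the one-form part of $[\xi,V']$ therefore takes the value $s(\xi)\lambda'(\xi)$ on $\xi$. This gives $w=s(\xi)$.

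For $w_0$, note that the zero-form part of $[\xi,S_0]$ is $i_\xi d\omega_0(S_0)$, which equals $m\,s(\xi)$ by (2.3). It also equals $mw_0$.

Assume in addition that $s(\xi)=0$, and take $N=\xi^\perp$. Condition (i) holds, and (ii) and (iii) are empty because $N^\perp$ is a line. The trace (4.2) vanishes because $\mathfrak h$ maps $T^*$ into $N$.

For the remaining generator $\xi$, (4.3) gives $w=w_0=0$. Since $X_\xi$ is traceless, so is $r$. As $r\xi=0$, the traces of $X_\xi$ on $T/\mathbb R\xi$ and on $T^*/N$ both vanish. All of (2.5) is satisfied, so **there is a IIB uplift whenever**
$$
{\rm Im}\,\beta+Z+\mathbb Rs\neq T^*.\tag{4.4}
$$

This covers nearly all cases in which $\mathfrak l$ is non-zero and solvable. Indeed, if (4.4) fails then $\mathfrak l=[\mathfrak l,\mathfrak l]+\mathbb Rs$, because $\alpha=-{\rm ad}_s/m$ on $\mathfrak l$.

The last line of (3.5) says that ${\rm ad}_s$ commutes with ${\rm ad}\,\mathfrak l$. Hence $[s,\mathfrak l]$ is central, and the Jacobi identity gives $[s,[\mathfrak l,\mathfrak l]]=0$. The derived algebra $[\mathfrak l,\mathfrak l]$ is then perfect. Being solvable, it vanishes, and $\mathfrak l=\mathbb Rs$.

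Now (3.8) and nilpotency give $\mathfrak j\mathfrak a=0$, so $\dim\mathfrak a=1$. Since $d\ge2$, this requires $\delta\neq0$. The only solvable case not covered by (4.4) therefore has $d=6$ and $\delta$ of rank five. We return to it in section 6.

## 5. Duality in three directions

If $\mathfrak l$ is not solvable, there may be no fixed vector. An example is the non-abelian dual of the IIB reduction on $SU(2)$ with RR three-form flux [9]. We shall dualise three directions instead.

Suppose that $\mathfrak s\subset\mathfrak L$ is a three-dimensional simple subalgebra, and that $T^*=U\oplus N$ is an $\mathfrak s$-invariant decomposition in which $U$ is the adjoint representation. Assume (i) and (ii), together with one of the following:

(a) $T^*\cdot N\subset N$;

(b) $N$ contains no non-zero $\mathfrak s$-invariant element.

We shall show that (iii) and the trace condition follow.

By (2.3), the two-form part of $S_0$ is closed. Compute $d\omega_2(S_0)$ from (2.4) and restrict it to the three-dimensional space $N^\perp$. The terms behave as follows.

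- The terms in $\Gamma_\mu$ vanish because $Z\subset N$.
- The terms in $C_\mu$ vanish because $v=0$ and $\lambda=s\in N$.
- The invariant form $\omega_2(S_0)$ vanishes on $N^\perp$, since $\Lambda^2U$ has no invariants. This removes the scaling terms. It also removes the $r_\mu$ terms, which combine into the cyclic sum of $\omega_2(f(u,u'),u'')$, with $f(u,u')\in N^\perp$ by (4.1).
- For $u\in N^\perp$, the bivector $\beta_u$ vanishes on $N\times N$. Its $U\times U$ part contributes $\omega_4$ evaluated on four vectors of $N^\perp$, which is zero. Its $U\times N$ part vanishes in case (a). In case (b) that part multiplies the component of $\omega_4(S_0)$ in $\Lambda^3U\otimes N$, which is zero by invariance.

Only $mH$ remains. Since $m\ne0$, this proves (iii).

The trace in (2.5) is an $\mathfrak s$-invariant functional on ${\cal V}(N)$, so it is enough to evaluate it on invariant elements $V$. These lie in ${\cal V}_A$, because $N^\perp$ has no invariants. By (4.2) and $Z\subset N$, the trace equals $2\,{\rm tr}_{T^*/N}{\rm ad}_\lambda$, where $\lambda\in N$ is invariant. It vanishes in both cases. Hence ${\cal V}(N)$ defines a IIB uplift.

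It remains to find $\mathfrak s$ and $N$ for every non-solvable $\mathfrak l$. Since $\dim\mathfrak l\le6$, either $\mathfrak l$ has a three-dimensional simple quotient or $\mathfrak l=\mathfrak{sl}(2,\mathbb C)$.

In the former case, let $N_0\subset T^*$ be the kernel of the projection onto that quotient. Let $\mathfrak s$ be the simple ideal of $\mathfrak L$ that acts non-trivially on $T^*/N_0$. The invariant element $s$ lies in $N_0$, so (3.4) gives $Z\subset N_0$. Thus (i) and (a) hold for $N=N_0$.

The map $c\mapsto\kappa(c)|_{N_0^\perp}$ is an equivariant map from $N_0$ to the adjoint representation. If $N_0$ has no adjoint summand, this map vanishes, (ii) holds and we are done.

Otherwise $d=6$ and $N_0$ is itself the adjoint representation of $\mathfrak s$. We claim that $Y=0$. If not, $Y=N_0$ by irreducibility, and there are two possibilities.

- If $Z_\delta=N_0$, the ideal spanned by the $\delta(\omega_4)$ acts on $N_0$ as the full orthogonal algebra of $\delta$, and trivially on $T^*/N_0$. It therefore contains a semisimple ideal of $\mathfrak L$ that commutes with $\mathfrak s$ and is absolutely irreducible on $N_0$. Then $\mathfrak s$ acts trivially on $N_0$, a contradiction.
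- If $Z_\delta=0$, then $\mathfrak j\mathfrak a=N_0$, and $\mathfrak j^2\mathfrak a=0$ by nilpotency and irreducibility. This contradicts (3.8), since $\Lambda^3\mathfrak l$ is one-dimensional.

We are left with the case in which $Y=0$ and $T^*$ is the sum of two adjoint representations of $\mathfrak s$. This includes $\mathfrak l=\mathfrak{sl}(2,\mathbb C)$, with $\mathfrak s=\mathfrak{su}(2)$. There are no invariant covectors, so $s=0$. By (3.4), $\alpha=0$ and hence $Z=0$.

Choose an equivariant lift $x\mapsto V_x\in{\cal V}_A$ of $\mathfrak s$, with $X_{V_x}=x$, and put $c_x=\lambda(V_x)$. Since $Z=0$,
$$
{\rm ad}_{c_x}=A(V_x)=x,\qquad\kappa(c_x)=\kappa(V_x)=0 .\tag{5.1}
$$
The last equality holds because $x\in\mathfrak{gl}(T)$ has no component in $\mathfrak n$.

Take $N$ to be the span of the $c_x$, and $U$ to be an invariant complement. Then (5.1) gives (i) and (ii), and (b) holds. **Every case with non-solvable $\mathfrak l$ therefore has a IIB uplift.**

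## 6. The D=4 exceptions

Two cases remain, both with $d=6$. Either $\delta$ has rank six, so that $\mathfrak a=0$, or it has rank five and $T^*=Z_\delta\oplus\mathbb Rs$.

We use the $SL(8)$ decomposition ${\bf 56}={\bf 28}+{\bf 28}'$. With $i,j=1,\dots,6$, the components are
$$
\begin{array}{llll}
v=V^{i7},&\omega_0=V^{78},&\omega_4=V^{ij},&\sigma=V^{i8},\\
\tau=V_{i7},&\omega_6=V_{78},&\omega_2=V_{ij},&\lambda=V_{i8}.
\end{array}
$$
The embedding tensor lies in ${\bf 912}={\bf 36}+{\bf 36}'+{\bf 420}+{\bf 420}'$ [18]. It is determined by the $\mathfrak{sl}(8)$ part of $X_V$,
$$
X^A{}_B=V^{AC}\eta_{CB}+\zeta^{AC}V_{CB}+V^{CD}P^A{}_{BCD}+\tilde P_B{}^{ACD}V_{CD}.\tag{6.1}
$$
Here $\eta$ and $\zeta$ are symmetric, while $P$ and $\tilde P$ are traceless and antisymmetric in three indices.

For $V\in{\cal V}_A$, section 3 implies that
$$
X^i{}_8=X^7{}_8=X^7{}_7=X^8{}_8=0,\tag{6.2}
$$
and that the block $X^i{}_j$ is the action of $A(V)$ on $T$. Moreover, for $V=\lambda$, (2.1) shows that $X^8{}_j$ is a non-zero multiple of $m\lambda_j$.

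**Rank six.** Here $\mathfrak L=\mathfrak{so}(\delta)$, which has no invariants in ${\bf 420}$ or ${\bf 420}'$. The blocks $\eta_{ij}$ and $\zeta^{ij}$ are proportional to $\delta$ and its inverse. The only other possible components of $\eta$ and $\zeta$ have both indices in $\{7,8\}$.

Apply (6.2) to three choices of $V$:

- $V=\omega_0$ gives $\eta_{78}=\eta_{88}=0$;
- $V=\omega_6$ gives $\zeta^{77}=\zeta^{78}=0$;
- $V=\lambda$ gives $\zeta^{ij}=0$.

Taking $V=\omega_4$ shows that $\eta_{ij}$ is non-degenerate. Thus
$$
\eta=\hat\eta\oplus0,\qquad\zeta={\rm diag}(0,\dots,0,\zeta^{88}),\qquad\zeta^{88}\neq0,\qquad P=\tilde P=0,\tag{6.3}
$$
where $\hat\eta$ is the $7\times7$ matrix $\eta_{ij}\oplus\eta_{77}$. When $\hat\eta$ is non-degenerate, (6.3) is the dyonic $ISO(p,7-p)$ gauging [16].

If $\eta_{77}=0$ there is a IIB uplift, of the kind considered in [19]. Diagonalise $\eta$ and set
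$$
{\cal V}=\{V:\ V^{16}=\dots=V^{56}=0,\ V_{78}=0\}.
$$
After exchanging the labels 6 and 7, this is (2.6) with $N$ a hyperplane, so it is of IIB type.

The six defining functionals are non-zero multiples of the matrix elements $X^1{}_6,\dots,X^5{}_6$ and $X^8{}_7$. They therefore vanish on ${\cal I}$.

For $V\in{\cal V}$, row 6 and columns 7 and 8 of $X^A{}_B$ vanish, as do $X^1{}_6,\dots,X^5{}_6$. So $X_V$ preserves ${\cal V}$. It acts on the quotient through its upper $5\times5$ block, which is traceless. Hence (2.5) holds.

**Rank five.** Now $\mathfrak L$ is a real form of $\mathfrak{so}(5)$ acting on $Z_\delta$. Let $\xi=e_6$ be the vector that annihilates $Z_\delta$ and has $s(\xi)=1$. In this paragraph and those that follow on this case, $i,j\le5$.

The element $X_\xi\in\mathfrak p\cap\mathfrak e$ commutes with $\mathfrak L$, so its Levi part is a diagonal element $x\in\mathfrak{sl}(8)$. By (4.3), $x$ has weights $0,1,1$ on $V^{67},V^{78},V_{68}$ respectively. Together with tracelessness this gives
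$$
x={\rm diag}(0,0,0,0,0,-1,1,0).\tag{6.4}
$$

The semisimple part of $X_\xi$ also commutes with $\mathfrak L$ and leaves the embedding tensor invariant. A gauge transformation brings it, together with $\mathfrak L$, into the Levi factor of $\mathfrak p$, where it becomes $x$. The derivation of (6.4) remains valid in this gauge.

The embedding tensor is thus invariant under $\mathfrak L\oplus\mathbb Rx$. There are eight invariants:
$$
\eta_{ij},\ \eta_{67},\ \eta_{88};\qquad\zeta^{ij},\ \zeta^{67},\ \zeta^{88};\qquad P,\ \tilde P .
$$
The first and fourth are proportional to $\delta$ and its inverse. The invariant $P$ has components $P^i{}_{i67}=P$ (no sum) and $P^8{}_{867}=-5P$, and $\tilde P$ is similar.

As before, (6.2) for $V=\omega_0$ and $V=\lambda$ gives $\eta_{88}=\zeta^{ij}=0$. Also $\eta_{ij}$ is non-degenerate and $\zeta^{88}\neq0$.

For $V=V^{67}$, the matrix (6.1) is diagonal. Its first five entries are proportional to $P$, and its sixth and seventh entries are $\pm\eta_{67}$. Comparison with (6.4) gives $P=0$ and $\eta_{67}\neq0$.

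For $V=V_{67}$, the same calculation applies to $\tilde P$ and $\zeta^{67}$. This element is of type $\tau$, so its Levi part vanishes and $\tilde P=\zeta^{67}=0$.

We arrive again at (6.3), with $\hat\eta$ non-degenerate.

**Absence of a IIB origin.** It remains to exclude a IIB uplift of (6.3) when $\hat\eta$ is non-degenerate.

In $D=4$, the linear constraint [18] makes $X_{(MN)}{}^P$ proportional to $\Omega^{PQ}\Theta_Q{}^\alpha t_{\alpha MN}$, where $X_M=\Theta_M{}^\alpha t_\alpha$. A section that annihilates ${\cal I}$ is therefore identified, by the symplectic form $\Omega$, with a subspace of $\ker X$.

Let $I,J,K=1,\dots,7$. By (6.1), the elements of $\ker X$ satisfy
$$
V^{IJ}=0,\qquad V^{8J}\hat\eta_{JK}+\zeta^{88}V_{8K}=0 .\tag{6.5}
$$
The ${\bf 63}$ part of the section constraint requires $V^{AC}V_{BC}$ to be proportional to $\delta^A_B$. Its $7\times7$ block is $V^{I8}V_{J8}$, which has rank at most one and so must vanish. By (6.5), both $V^{I8}$ and $V_{I8}$ are then zero.

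The ${\bf 70}$ part of the constraint now says that the two-form $V_{IJ}$ is decomposable. A six-dimensional linear space of decomposable two-forms on $\mathbb R^7$ has the form $y\wedge\mathbb R^7$. This lies in the seven-dimensional section $y\wedge\mathbb R^8$, whereas a IIB section is maximal. No IIB uplift exists, and the result stated in section 1 is proved.

## 7. Massless theories and superstrings

The assumption $m\neq0$ is essential. For $m=0$, equation (3.6) places no restriction on $\gamma$, and on $S^4$ the operators $\gamma(\omega_2)$ generate the whole rotation algebra. Moreover, the massless theory has $D=7$ reductions with no IIB origin [10]. In the massive theory the same Stueckelberg shift that guided the construction of [1] ties $\gamma$ to $\beta$, and this is what makes the duality so general.

Section 3 also restricts the internal space itself. Suppose that $\mathfrak h$ acts irreducibly. Then either $\delta$ is non-degenerate, or $Y=0$ and $T^*$ is a simple Lie algebra. In both cases $d=3$ or $d=6$. In particular, no reduction without trombone realises the full rotation group of $S^2$, $S^4$ or $S^5$ on the sphere. This complements the obstructions of [6].

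Our result is classical and local. In $D=9$, the equivalence combined with $SL(2,\mathbb Z)$ duality quantizes the Romans mass [1]. A corresponding statement in lower dimensions would require compact quotients of both internal spaces, which we have not studied. We have also not treated trombone gaugings or $D\le3$.

## Appendix: The Jacobiator acts nilpotently

Let $\mathfrak a$ be an anticommutative algebra of dimension at most six. Define $J$ by the first equality in (3.6), and assume (3.7). Let $\mathfrak g$ be the Lie algebra generated by the ${\rm ad}_a$, and assume that it has a Levi factor consisting of derivations of $\mathfrak a$.

We show that every $J(a,b)$ acts as zero on every composition factor of the $\mathfrak g$-module $\mathfrak a$. It is enough to work over $\mathbb C$. Related identities for Jacobiators were studied by Sagle [20], but we need none of those results.

Regard $A={\rm ad}$ and $J$ as a one-form and a two-form on $\mathfrak a$ with operator values. The expression
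$$
J(a,b,c):=J(a,b)c=\sum_{\rm cyc}a\cdot(b\cdot c)
$$
is totally antisymmetric. Equation (3.7) is equivalent to
$$
e\cdot J(a,b,c)=\sum_{\rm cyc}J(e\cdot a,b,c),
$$
and hence to ${\rm ad}_{J(a,b,c)}=(J\wedge A)(a,b,c)$.

Put $G(a,b,c)=\sum_{\rm cyc}J(a\cdot b,c)$. The cyclic sum of (3.7) gives $A\wedge J-J\wedge A=2G$. The definition of $J$ and the Jacobi identity for operators give instead
$$
(A\wedge J-J\wedge A)(a,b,c)=-\sum_{\rm cyc}[{\rm ad}_a,{\rm ad}_{b\cdot c}]=G(a,b,c)-{\rm ad}_{J(a,b,c)} .
$$
Hence $G=-J\wedge A$, and
$$
A\wedge J+J\wedge A=0 .\tag{A.1}
$$

Let $\pi$ be a homomorphism from $\mathfrak g$ to a Lie algebra, and put $A_1=\pi A$ and $J_1=\pi J$. We claim that
$$
J_1=\chi\wedge A_1\ \text{ for a one-form }\chi\quad\Longrightarrow\quad J_1=0.\tag{A.2}
$$
Set $b=a$ in (3.7), apply $\pi$, and use $A_1(a\cdot c)=[A_1(a),A_1(c)]-J_1(a,c)$. The result is
$$
\chi(a)^2A_1(c)=\big(\chi(a)\chi(c)-\chi(a\cdot c)\big)A_1(a).
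$$
If $A_1$ has rank at least two, this forces $\chi=0$. If it has rank one, $\chi$ vanishes on $\ker A_1$, so $\chi\wedge A_1=0$. The case of rank zero is trivial. This proves (A.2).

On any composition factor, let $\psi$ and $\varphi$ be the normalised traces of $A$ and $J$. Note that $\varphi(a,b)=-\psi(a\cdot b)$. If $\psi\wedge\varphi=0$, then either $\psi=0$ or $\varphi=\chi\wedge\psi$ for some $\chi$. Taking $\pi$ to be the normalised trace in (A.2), we obtain
$$
\psi\wedge\varphi=0\quad\Longrightarrow\quad\varphi=0.\tag{A.3}
$$

Now let $\pi$ be the projection onto a simple ideal $\mathfrak k$ of the Levi factor. The map $A_1$ is equivariant. It is also non-zero, since the ${\rm ad}_a$ generate $\mathfrak g$, and so it is surjective. The bound $\dim\mathfrak a\le6$ forces $\mathfrak k=\mathfrak{sl}(2,\mathbb C)$, and $\mathfrak a$ has a composition factor isomorphic to $\mathfrak k$.

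The radical of $\mathfrak g$ acts on this factor by scalars. There we may write
$$
A=A^it_i+\psi,\qquad J=J^it_i+\varphi,
$$
where the $t_i$ are the standard antisymmetric $3\times3$ matrices. The three one-forms $A^i$ are linearly independent. If $\psi\neq0$ it is independent of them, because it is invariant under the Levi factor.

The antisymmetric part of (A.1) is $\psi\wedge J^i+A^i\wedge\varphi=0$. It implies $A^i\wedge\psi\wedge\varphi=0$ for each $i$. A non-zero three-form cannot be divisible by four independent one-forms. Hence $\psi\wedge\varphi=0$, and $\varphi=0$ by (A.3).

The symmetric part of (A.1) now reduces to
$$
A^i\wedge J^j+A^j\wedge J^i=0 .
$$
The equations with $i=j$ give $J^i=\chi_i\wedge A^i$, with no sum. Those with $i\neq j$ give $\chi_i-\chi_j\in{\rm span}(A^i,A^j)$.

We are free to shift $\chi_i$ by a multiple of $A^i$, so we may arrange that $\chi_1=\chi_2=\chi$. Then $\chi_3-\chi$ lies in ${\rm span}(A^1,A^3)\cap{\rm span}(A^2,A^3)$, and is a multiple of $A^3$. Thus $J_1=\chi\wedge A_1$, which vanishes by (A.2).

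This holds for every $\mathfrak k$, so $J$ takes values in the radical of $\mathfrak g$. On any composition factor it is therefore the scalar $\varphi$. The trace of (A.1) on that factor gives $\psi\wedge\varphi=0$, and (A.3) gives $\varphi=0$, as required.
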